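# The Westervelt equation in domains with fractal boundaries: uniform prefractals and strong convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dekkers, Rozanova-Pierrat and Teplyaev proved that solutions of the Westervelt equation on prefractal domains in $\mathbb R^2$ or $\mathbb R^3$ converge weakly to the solution on the fractal domain, provided the domains are uniform with a common constant. They conjectured that a strong open set condition implies this hypothesis. We prove the conjecture in every dimension, for boundaries built from finitely many generators. We then obtain strong convergence, uniform in time, with an error estimate. For a class of plane curves we find the exact order of the error. We also characterize the domains and exponents for which the small data theory holds. Under the ordinary open set condition the approximation theorem is false: the Robin condition can disappear in the limit.

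## 1. Introduction

This paper concerns the Westervelt equation of nonlinear acoustics,
$$\partial_t^2u-c^2\Delta u-\nu\Delta\partial_tu=\alpha u\,\partial_t^2u+\alpha(\partial_tu)^2+f,\qquad c,\nu,\alpha>0,\tag{1}$$
with mixed Dirichlet, Neumann and Robin conditions in a bounded domain $\Omega\subset\mathbb R^n$. The Robin condition is carried by a fractal wall $K$. In practice $K$ is replaced by a polyhedral prefractal $K_m$, and one needs to know how well the solution $u_m$ in the resulting domain $\Omega_m$ approximates $u$.

In smooth domains, global solutions for small data were constructed by Kaltenbacher and Lasiecka [18] and by Meyer and Wilke [23]. Rough Dirichlet boundaries are treated in [10]. Our starting point is the work of Dekkers, Rozanova-Pierrat and Teplyaev [11]. For $n=2,3$ they solve the mixed problem on Sobolev admissible domains, globally in time in $L^2$ and on bounded time intervals in $L^p$, $p>2$. Their approximation theorem [11, Section 6.3] states that $u_m$ converges weakly to $u$. It assumes that $\Omega$ and all $\Omega_m$ are interior and exterior $(\varepsilon,\infty)$-domains with the same $\varepsilon$. Conjecture 1 of [11] asserts that this follows from an open set condition with two nested convex polytopes.

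For Koch mixtures in the plane, the uniform extension property and the convergence of elliptic Robin problems are due to Capitanelli [9]. Aikawa, Lundh and Mizutani [1] studied John-type properties of complements of self-similar sets. Hinz, Rozanova-Pierrat and Teplyaev [15] proved norm resolvent convergence, without a rate, for domains assumed to share a uniformity constant. Ammari, Chow and Han [2] obtained expansions of the first Robin eigenvalue that are uniform in $m$.

We improve the results of [11] as follows.

* The conjecture holds for all $n\ge2$, under the conventions stated in Subsection 5.1 (Theorem 2). The uniformity hypothesis is thus replaced by a condition on the generators alone.
* The solutions converge strongly in $H^1$, uniformly for $t\in[0,\infty)$, in every dimension. The error is bounded by that of the Poisson problem and of the data. The Poisson error decays geometrically when the Dirichlet part is regular (Theorem 3 and Proposition 2).
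* For plane curves with a single contraction ratio and sufficiently large dimension, the error has exact order $|\Omega\triangle\Omega_m|^{1/2}$ (Theorem 4). This is $2^{-m/2}$ for the Minkowski curve and $(2/3)^m$ for the von Koch curve. The von Koch case uses the preprint [25].
* Small data give global solutions in the $L^p$ framework if and only if the Green operator maps $L^p$ to $L^\infty$. On Sobolev admissible domains this means exactly $p>n/2$ (Theorem 1).
* With one polytope instead of two, the approximation theorem fails (Theorem 5).

Section 2 sets up the framework. Sections 3 and 4 treat the linear and the nonlinear equation. Section 5 contains the geometry and the convergence results, and Appendix A contains the counterexample.

## 2. Functional framework and notation

We write $\|\cdot\|_q$ for the spatial $L^q$ norm and a prime for $\partial_t$. Constants $C$ never depend on the prefractal level $m$.

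### 2.1. Uniform domains and traces

**Definition 1** ([17]). A domain $U$ is an *$(\varepsilon,\infty)$-domain*, or *uniform*, if any $x,y\in U$ are joined by an arc in $U$ of length at most $|x-y|/\varepsilon$ on which $\operatorname{dist}(z,\partial U)\ge\varepsilon|x-z||y-z|/|x-y|$.

The following criterion, which does not mention length, goes back to Martio [22].

**Lemma 1.** *A domain $U$ is uniform if and only if there is $M$ such that any $x,y\in U$ are joined by a path in $U$ whose points satisfy*
$$|z-x|\le M|x-y|,\qquad \min(|z-x|,|z-y|)\le M\operatorname{dist}(z,\partial U).\tag{2}$$
*The constants $\varepsilon$ and $M$ depend only on each other and on $n$.*

*Proof.* Necessity is immediate. Conversely, if $\operatorname{dist}(x,\partial U)\ge2|x-y|$, use the segment. Otherwise the Whitney cubes that meet the path have side at most $C|x-y|$. Those of side $2^{-k}$ lie within $C2^{-k}$ of $x$ or $y$, so their number is bounded. The union of all these cubes therefore contains a polygonal arc from $x$ to $y$ of length at most $C|x-y|$. Its points satisfy (2) with a larger constant. ∎

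A bounded uniform domain has an extension operator that is bounded on every $W^{1,q}$ [17], and it supports the Poincaré inequality [16]. The constants depend only on $n,q,\varepsilon$ and on upper and lower bounds for the diameter.

If a measure satisfies $\sigma(B(x,r))\le Cr^{n-1}$ for all balls, then by [24], for functions on $\mathbb R^n$,
$$\|v\|_{L^1(\sigma)}\le C\|\nabla v\|_1,\qquad\text{and hence}\qquad \|v\|_{L^2(\sigma)}^2\le C\|v\|_2\|\nabla v\|_2.\tag{3}$$
The trace of $v\in H^1(U)$ is the precise representative of an extension to $\mathbb R^n$. It does not depend on the extension [6].

### 2.2. The Poisson problem with mixed boundary conditions

**Definition 2.** A *mixed form* on a bounded open set $\Omega$ is a symmetric Dirichlet form $\mathfrak a$ on $L^2(\Omega)$ whose domain satisfies $C_c^\infty(\Omega)\subset V\subset H^1(\Omega)$, and such that, for some $\lambda>0$,
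$$\mathfrak a(v,v)\ge\lambda\|v\|_2^2,\qquad \mathfrak a(v,\varphi)=\int_\Omega\nabla v\cdot\nabla\varphi\qquad(v\in V,\ \varphi\in C_c^\infty(\Omega)).$$

This includes the forms $\int\nabla v\cdot\nabla\varphi+a\int_{\Gamma_R}v\varphi\,d\mu$ on the Sobolev admissible domains of [11]. These are extension domains, and there $\mathfrak a^{1/2}$ is equivalent to the $H^1$ norm.

Let $A$ be the operator of $\mathfrak a$ and $T=A^{-1}$. Throughout the paper $2\le p<\infty$. By interpolation $e^{-tA}$ decays exponentially on $L^p$, so its generator there has domain $D_p=TL^p$. We give $D_p$ the norm $\|Av\|_p$ and put
$$G_p=\|T\|_{L^p\to L^\infty}\in(0,\infty].$$

**Lemma 2.** *Suppose $\|v\|_q^2\le S\,\mathfrak a(v,v)$ on $V$ for some $q>2p/(p-1)$. Then $G_p\le C(S,p,q,|\Omega|)$.*

*Proof.* We use Stampacchia's argument. Let $u=Tg$, $k\ge0$, $v=(u-k)^+$ and $\phi(k)=|\{u>k\}|$. The Markov property gives $\mathfrak a(v,v)\le\mathfrak a(u,v)=\int gv$. For $l>k$ it follows that
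$$(l-k)\phi(l)^{1/q}\le\|v\|_q\le S\|g\|_p\,\phi(k)^{1-1/p-1/q}.$$
Since $1-1/p-1/q>1/q$, iteration gives $\phi(C\|g\|_p)=0$. The same applies to $-u$. ∎

On Sobolev admissible domains such a $q$ exists whenever $p>n/2$.

## 3. Well-posedness of the damped linear wave equation

As in [11], let
$$X^p(I)=W^{1,p}(I;D_p)\cap W^{2,p}(I;L^p),\qquad X^p=X^p(\mathbb R_+).$$
Initial velocities lie in $Z_p$, where $Z_2=V$ with norm $\mathfrak a^{1/2}$, and $Z_p=D_p$ for $p>2$. The *size* of the data $(u_0,u_1,f)$ is
$$\mathcal N=\|u_0\|_{D_p}+\|u_1\|_{Z_p}+\|f\|_{L^p(\mathbb R_+\times\Omega)}.$$
We put $\gamma=c^2/\nu$.

**Proposition 1.** *If $G_p<\infty$, the problem*
$$u''+A(c^2u+\nu u')=f,\qquad u(0)=u_0,\quad u'(0)=u_1$$
*has a unique solution in $X^p$, and $\|u\|_{X^p}\le C\mathcal N$. The same holds on every interval $(0,\tau)$. The constant depends only on $p,c,\nu$ and on upper bounds for $G_p$, $1/\lambda$ and $|\Omega|$.*

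*Proof.* The function $e^{-t}\big(u_0+T(I-e^{-tA})(u_0+u_1)\big)$ has the required initial values and norm at most $C\mathcal N$. For $p=2$ this uses $\int_0^\infty\|Ae^{-tA}y\|_2^2\,dt=\mathfrak a(y,y)/2$. So we may take $u_0=u_1=0$.

With $v=u'+\gamma u$ the problem becomes
$$v'+\nu Av=f+\gamma v-\gamma^2u,\qquad u(t)=\int_0^te^{-\gamma(t-s)}v(s)\,ds,\qquad v(0)=0.$$
Symmetric sub-Markovian semigroups have maximal $L^p$ regularity [20]. The constant is independent of $A$ and $\tau$, because the theorem also applies to direct sums of rescaled operators. The terms $\gamma v-\gamma^2u$ are a bounded Volterra perturbation. Hence there is a unique solution on each $(0,\tau)$, and in $L^p((0,\tau)\times\Omega)$
$$\|v'\|+\|Av\|\le C(\|f\|+\|v\|).\tag{4}$$

Consider the scalar equation $y''+\nu\xi y'+c^2\xi y=0$ with $\xi\ge\lambda$. The quantity
$$E=y'^2+c^2\xi y^2+\tfrac{\nu\lambda}{2}(2yy'+\nu\xi y^2)$$
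is comparable to $y'^2+\xi y^2$ and satisfies $E'\le-E/C$. The spectral theorem and Duhamel's formula therefore give $\|v\|_{L^p(L^2)}\le C\|f\|_{L^p(L^2)}$. Finally, for every $\epsilon>0$,
$$\|v\|_p\le\|v\|_2^{2/p}\big(G_p\|Av\|_p\big)^{1-2/p}\le\epsilon\|Av\|_p+C_\epsilon\|v\|_2.$$
This removes $\|v\|$ from (4), uniformly in $\tau$. ∎

## 4. Well-posedness of the Westervelt equation

With $\beta(u)=u-\alpha u^2/2$, the mixed problem for (1) reads
$$\beta(u)''+A(c^2u+\nu u')=f,\qquad u(0)=u_0,\quad u'(0)=u_1.\tag{5}$$

**Theorem 1.** *For a mixed form on any bounded open set $\Omega\subset\mathbb R^n$, the following are equivalent.*

1. *$G_p<\infty$.*
2. *There are $r_*,C>0$ such that all data of size $\mathcal N\le r_*$ have a unique solution $u\in X^p$ of (5), and $\|u\|_{X^p}\le C\mathcal N$.*
3. *All data of sufficiently small size have a solution in $X^p(0,\tau)$ for some $\tau>0$, which may depend on the data.*

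*The constants $r_*,C$ depend only on $\alpha$ and on the quantities listed in Proposition 1. The three conditions imply $p>n/2$. On Sobolev admissible domains they are equivalent to $p>n/2$.*

*Proof.* **1 implies 2.** The norm of $X^p$ controls $u$ in $L^\infty(L^\infty)$ and $u'$ in $L^p(L^\infty)\cap L^\infty(L^p)$. Hence
$$\|(uv)''\|_{L^p(L^p)}\le C\|u\|_{X^p}\|v\|_{X^p}.$$
Map $u$ to the linear solution with source $f+\frac\alpha2(u^2)''$. For small $r_*$ this is a contraction of a ball of radius $C\mathcal N$.

Suppose another solution $\hat u\in X^p$ agrees with $u$ up to time $t_0$. On $(t_0,t_0+\tau)$ the difference $v$ solves the linear problem with zero initial data and source $\frac\alpha2((u+\hat u)v)''$. As $\tau\to0$, this source has norm at most $(Cr_*+o(1))\|v\|_{X^p(t_0,t_0+\tau)}$. So $v=0$ for small $\tau$, and uniqueness follows.

Clearly 2 implies 3.

**3 implies $p>n/2$.** Suppose $p\le n/2$ and $B(x_0,2R)\subset\Omega$. Take $\chi\in C_c^\infty(B(0,2R))$ equal to $1$ on $B(0,R)$, and put
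$$u_0(x)=\frac1{\alpha k}\sum_{j=1}^k\chi(2^j(x-x_0)),\qquad u_1=0,\qquad f=\frac{e^{-t}}k.$$
The Laplacians of the summands live on disjoint annuli, so $\|u_0\|_{D_p}\le Ck^{1/p-1}$. Thus the size of the data tends to zero as $k\to\infty$.

On a ball $B$ we have $u_0=1/\alpha$, the point where $\beta$ attains its maximum. Let $u$ be a solution, let $0\le\varphi\in C_c^\infty(B)$ be nonzero, and put $y(t)=\int\beta(u)\varphi$. Then $y\le y(0)$ and $y'(0)=0$. But
$$y''=\int(c^2u+\nu u')\Delta\varphi+\int f\varphi$$
is continuous and positive at $t=0$, a contradiction.

**3 implies 1.** Suppose $p>n/2$ and $G_p=\infty$. By density there are $g\in C_c^\infty(\Omega)$, arbitrarily small in $L^p$, such that $u_0=Tg$ exceeds $1/\alpha$ at some point $x_0$. The function $u_0$ is smooth in $\Omega$. Take $f=0$ and a small $u_1\in C_c^{1,1}(\Omega)\subset D_p$ that is not $C^2$ in any neighbourhood of $x_0$.

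A solution would belong to $W^{1,p}(0,\tau;W^{2,p}_{\rm loc})$. It would therefore be Hölder continuous, with $\alpha u>1$, on a small cylinder $[0,\tau_1]\times\overline B$ around $x_0$. The function $z=\beta(u)'-\nu\Delta u$ satisfies $z'+\gamma z=\gamma\beta(u)'$, and $z(0)$ is Lipschitz on $B$. Solving this ordinary differential equation and integrating by parts shows that $z$ is Hölder continuous. With $v=u'$ we have
$$(\alpha u-1)u'+\nu\Delta u=-z,\qquad (\alpha u-1)v'+\nu\Delta v=-\alpha v^2-c^2\Delta u.$$
After reversing time, both equations are uniformly parabolic and $t=0$ is the final time. Interior Schauder regularity [19] for the first shows that $v$ and $\Delta u$ are Hölder continuous up to $t=0$ near $x_0$. For the second it then shows that $u_1=v(0)$ is $C^2$ near $x_0$, a contradiction.

The last assertion of the theorem follows from Lemma 2. ∎

## 5. Approximation of the fractal problem by prefractal problems

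### 5.1. Uniformity of the fractal and prefractal domains

By a *hypersurface* we mean a compact polyhedron in $\mathbb R^n$ that is a connected topological $(n-1)$-manifold without boundary. By the Jordan–Brouwer theorem it is the common boundary of exactly two domains, its *sides*.

Let $\Omega_0$ be the bounded side of a hypersurface, and let $K_0$ be one of its faces. We write $K_0^\circ$ and $\partial K_0$ for the relative interior and boundary, and $\Sigma=\partial\Omega_0\setminus K_0^\circ$. A *generator* is a finite family $\Psi=(\psi_i)$ of contractive similitudes. Fix a sequence $\Psi_1,\Psi_2,\dots$ taken from a finite set of generators.

**Assumption A.** For each generator, $K^\Psi=\bigcup_i\psi_i(K_0)$ is a connected topological $(n-1)$-manifold with boundary $\partial K_0$.

**Assumption B** (strong open set condition). There are bounded open convex polytopes $O\subset O'$ such that $O'\cap\partial\Omega_0\subset K_0$ and
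$$\partial O\cap K_0=\partial O'\cap K_0=\partial O\cap\partial O'=\partial K_0.$$
For each generator, $\psi_i(O)\subset O$, $\psi_i(O')\subset O'$, and the sets $\psi_i(O')$ are pairwise disjoint.

These are Assumptions 1 and 3 of [11], and they are in force throughout Section 5. We have made two conventions explicit. The generators come from a finite set, since otherwise narrower and narrower necks could be built into them. Also $O'$ avoids the other faces, since otherwise the fractal could run into them.

**Examples.** For the von Koch curve, take kites with diagonal $K_0$, with base angles $30^\circ$ above and $15^\circ$ below for $O$, and $45^\circ$ above and $30^\circ$ below for $O'$. For the Minkowski curve see [11, Appendix B]. In any dimension, divide $K_0=[0,1]^{n-1}\times\{0\}$ into $5^{n-1}$ cubes, and replace the central one by the other faces of the $n$-cube above it. The sets $\{(x',x_n):x'\in K_0,\ |x_n|<k\operatorname{dist}(x',\partial K_0)\}$ with $k=3/4$ and $k=1$ then serve as $O$ and $O'$.

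For a word $w=(i_1,\dots,i_k)$, let $\psi_w=\psi_{i_1}\circ\dots\circ\psi_{i_k}$, where the $j$th factor belongs to $\Psi_j$. Let $r_w$ be its ratio, and let $\rho<1$ be the largest ratio of a single map. Put
$$O_w=\psi_w(O),\quad O_w'=\psi_w(O'),\quad K_m=\bigcup_{|w|=m}\psi_w(K_0),\quad \mathcal O_m=\bigcup_{|w|=m}\overline{O_w},\quad K=\bigcap_m\mathcal O_m.$$

Let $H$ be the hyperplane of $K_0$. Convexity and Assumption B give
$$O\cap H=O'\cap H=K_0^\circ,\qquad \overline O\setminus\partial K_0\subset O'.$$
So $H$ cuts $O'$ into two halves $O'_\pm$. It cuts $\partial O$ and $\partial O'$ into closed discs $\partial_\pm O$ and $\partial_\pm O'$, each with boundary $\partial K_0$.

**Lemma 3.** *Each side $U$ of a hypersurface is uniform.*

*Proof.* Let $\partial U\subset B(0,R)$. Triangulate a cube $Q\supset B(0,10R)$ with $\partial U$ as a subcomplex, and let $U'=U\cap\operatorname{int}Q$. Take $x,y\in U'$, lying in closed $n$-simplices $S,S'\subset\overline{U'}$, and let $\sigma=S\cap S'$.

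There is a chain of $n$-simplices from $S$ to $S'$, all containing $\sigma$, in which consecutive simplices share a facet with relative interior in $U'$. If $\sigma=\emptyset$, this follows because $U'$ stays connected when the faces of codimension two are removed. Otherwise apply the same argument to $B\cap U'$, where $B$ is a small ball about a relative interior point of $\sigma$. We need $B\cap U'$ to be connected. It is convex if $\sigma\not\subset\partial U$. If $\sigma\subset\partial U$, the cone $B\cap\partial U$ is a connected manifold, closed in $B$. By Alexander duality it cuts $B$ into exactly two components, one in each side.

Let $\Gamma$ be the polygonal path through the barycentres of these simplices and facets. If $\sigma=\emptyset$, then $|x-y|\ge1/C$ and we keep $\Gamma$. Otherwise there is $z\in\sigma$ with $|x-z|\le C|x-y|$. Indeed, the barycentric coordinates of the vertices of $S$ outside $\sigma$ are Lipschitz on $Q$ and vanish at $y$. In this case contract $\Gamma$ towards $z$ by the factor $|x-y|/\operatorname{diam}Q$. The contraction maps every simplex and facet of the chain into itself.

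In both cases the path lies in $B(x,C|x-y|)$, at distance at least $|x-y|/C$ from $\partial U'$. Join its ends to $x$ and $y$ by segments. By the convexity of $S$ and $S'$, the whole path satisfies (2).

This settles the bounded side. For the unbounded side it settles pairs in $B(0,5R)$. Pairs outside $\overline{B(0,R)}$ are joined in the exterior of that ball. If $|x|\le R$ and $|y|\ge5R$, join $x$ to $3Ry/|y|$ and continue radially. ∎

**Lemma 4.** *Let $U$ be a side of a hypersurface, with $U\cap O'=O'_\pm$. Let $F\subset\overline O$ be a compact connected polyhedral $(n-1)$-manifold with boundary $\partial K_0$. Then $(\partial U\setminus K_0^\circ)\cup F$ is a hypersurface. One of its sides, $U^F$, agrees with $U$ outside $\overline O$, and $U^F\cap O'$ is the bounded side of the hypersurface $F\cup\partial_\pm O'$. For $F=\partial_\pm O$ we have $U^F=U\setminus\overline O$.*

*Proof.* Since $F\setminus\partial K_0\subset O'$, the pieces are glued only along $\partial K_0$. This set has a collar in $F$ and in $K_0$ [8], so both unions are manifolds. They are clearly connected.

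Let $\chi(x)$ be the parity of the number of crossings of the mod 2 cycle $F+K_0$ by a generic ray from $x$. It vanishes outside the convex set $\overline O$. Almost everywhere and modulo 2, $1_U+\chi$ is the indicator of a side of the new hypersurface, and $1_{O'_\pm}+\chi$ is the indicator of the bounded side of $F\cup\partial_\pm O'$. All the assertions follow. ∎

Apply Lemma 4 successively in the disjoint cells $O_w'$. It shows that $\Sigma\cup K_m$ is a hypersurface. Call its sides $\Omega_m$ (bounded) and $\Omega_m^e$. Outside $\mathcal O_m$ they do not change after step $m$. Define
$$\Omega=\Omega_\infty=\bigcup_m(\Omega_m\setminus\mathcal O_m),\qquad \Omega_\infty^e=\bigcup_m(\Omega_m^e\setminus\mathcal O_m).$$
These two open sets partition the complement of $\Sigma\cup K$. For every $w$, each of them contains one of the two shells $\psi_w(O'_\pm\setminus\overline O)$. Hence both have boundary $\Sigma\cup K$.

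**Lemma 5.** *Let $x\in\overline O$, $\ell>0$ and $\operatorname{dist}(x,\partial O')\le\ell$. Put $t=\min(\ell,1)$. Then each shell $O'_\pm\setminus\overline O$ contains a ball of radius $t/C$ lying in $B(x,Ct)$.*

*Proof.* Some facet of $O'$ spans a hyperplane $\Pi$ within distance $\ell$ of $x$, and $\overline O\cap\Pi\subset\partial K_0$. Write $x$ as a convex combination of the vertices of $O$. Those outside $\Pi$ have total weight at most $C\ell$. So there is $z\in\partial K_0$ with $|x-z|\le Ct$.

The point $z$ lies on a facet of $O$ that contains points of $\partial_\pm O\setminus\partial K_0\subset O'_\pm$. For each such facet, fix a ball in $O'_\pm$ lying strictly beyond its hyperplane. Contract that ball towards $z$ by the factor $t$. It stays in $O'_\pm$ and beyond the hyperplane. ∎

**Theorem 2** (Conjecture 1 of [11]). *There is $\varepsilon>0$ such that $\Omega_m$ and $\Omega_m^e$ are $(\varepsilon,\infty)$-domains for all $0\le m\le\infty$.*

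*Proof.* Let $U$ be one of these sets. We cover $U$ by overlapping pieces, each similar to one of finitely many uniform domains.

*Step 1: the pieces.* Consider the tree of finite words of length at most $m$. Add a root $*$ whose only child is the empty word, and set $O'_*=\mathbb R^n$. For every node $w$ put
$$P_w=(U\cap O_w')\setminus\bigcup_{v\text{ child of }w}\overline{O_v}.$$
By Lemma 4, $P_w$ is similar to one of the sets
$$\Omega_0\setminus\overline O,\qquad\Omega_0^e\setminus\overline O,\qquad O'_\pm,\qquad U_\pm^\Psi\setminus\bigcup_i\psi_i(\overline O),$$
where $U_\pm^\Psi$ is the bounded side of $K^\Psi\cup\partial_\pm O'$. By the last assertion of Lemma 4, each of these is a side of a hypersurface. So by Lemma 3 all the $P_w$ satisfy (2) with one constant $M_0$.

For $w\ne*$, the shell $S_w=(U\cap O_w')\setminus\overline{O_w}$ lies in $P_w$. It also lies in the piece of the parent of $w$, because the cells $O'_v$ of siblings are disjoint.

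*Step 2: good points.* Fix distinct $x,y\in U$ and write
$$\ell=|x-y|,\qquad \delta(z)=\operatorname{dist}(z,\partial U),\qquad h(z)=\min(|z-x|,|z-y|).$$
Call $z$ *$M$-good* if $|z-x|\le M\ell$ and $h(z)\le M\delta(z)$.

Suppose two $M$-good points lie in the same piece, and join them by a path satisfying (2) in that piece. Each point $z$ of the path satisfies $|z-z_0|\le M_0\delta(z)$ for one of the endpoints $z_0$. Hence
$$h(z)\le M\delta(z_0)+|z-z_0|\le\big(M+(M+1)M_0\big)\delta(z),\qquad |z-x|\le(2M_0+1)M\ell.$$
These bounds are pointwise, so they survive the concatenation of any number of such paths. By Lemma 1, it suffices to find a finite sequence of $C$-good points from $x$ to $y$ in which consecutive points share a piece.

*Step 3: the sequence.* Let $v$ be the deepest node with $x,y\in O_v'$. If $x\notin P_v$, then $x\in\overline{O_{w_1}}$ for a child $w_1$ of $v$. Since $\psi_{w_1}(\partial K_0)\subset\partial U$, also $x\in O'_{w_1}$. Continuing, we find successive descendants $w_1,\dots,w_k$ with
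$$x\in\overline{O_{w_j}}\cap O'_{w_j}\quad(1\le j\le k),\qquad x\in P_{w_k}.$$
The process stops because either $m<\infty$ or $x\notin K$.

By the choice of $v$, the point $y$ lies in none of the $O'_{w_j}$. Thus $\operatorname{dist}(x,\partial O'_{w_j})\le\ell$ for every $j$. Put $\ell_j=\min(\ell,r_{w_j})$. Lemma 5, rescaled, gives points $x_j$ with
$$|x_j-x|\le C\ell_j,\qquad B(x_j,\ell_j/C)\subset S_{w_j}.$$
They are good, with a constant independent of $j$. Construct $y_1,\dots,y_l$ from $y$ in the same way. Either list may be empty. By Step 1, consecutive terms of
$$x,\ x_k,\dots,x_1,\ y_1,\dots,y_l,\ y$$
share a piece. ∎

### 5.2. Trace estimates and the Poisson problem

Let $\mu_m$ be the surface measure on $K_m$, normalized to have mass one. With $\Lambda_k=\sum_{\psi_i\in\Psi_k}r_i^{n-1}$, the face $\psi_w(K_0)$ has mass
$$p_w=\frac{r_w^{n-1}}{\Lambda_1\cdots\Lambda_{|w|}}\le r_w^{n-1}.$$
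Here $\Lambda_k\ge1$ because, by parity, the projection of $K^{\Psi_k}$ onto $H$ covers $K_0$.

Choose an infinite random word with cylinder probabilities $p_w$, and an independent uniform point $\xi\in K_0$. Let $Y_m$ be the image of $\xi$ under the map of the first $m$ letters. Then $Y_m$ has law $\mu_m$ and converges to a point $Y\in K$, with $|Y_m-Y|\le C\rho^m$. Let $\mu=\mu_\infty$ be the law of $Y$. For one generator this is the self-similar measure of [11].

**Lemma 6.** *For $m\le\infty$ we have $\mu_m(B(x,r))\le Cr^{n-1}$. For $v,\varphi\in H^1(\mathbb R^n)$,*
$$\Big|\int v\varphi\,d(\mu_m-\mu)\Big|\le C\rho^{m/2}\|v\|_{H^1}\|\varphi\|_{H^1}.\tag{6}$$

*Proof.* We may assume $r<1$. Stop each word as soon as $r_w\le r$ or $|w|=m$. The stopped cells $O'_w$ are disjoint and convex, and $r_w\ge r/C$. If the closure of such a cell meets $B(x,r)$, the cell contains a ball of radius $r/C$ inside $B(x,Cr)$. So there are boundedly many of them. Each contributes at most $Cr^{n-1}$: either $p_w\le r^{n-1}$, or the cell carries one flat face with bounded density.

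Let $v_t$ be a mollification of $v$ at scale $t=\rho^m$. By (3), $v-v_t$ has norm at most $Ct^{1/2}\|\nabla v\|_2$ in both $L^2(\mu_m)$ and $L^2(\mu)$. Also
$$\mathbb E|v_t(Y_m)-v_t(Y)|^2\le Ct^{2-n}\,\mathbb E\int_{B(Y,Ct)}|\nabla v|^2\le Ct\|\nabla v\|_2^2.$$
Thus $\mathbb E|v(Y_m)-v(Y)|^2\le C\rho^m\|\nabla v\|_2^2$, and likewise for $\varphi$. The Cauchy–Schwarz inequality gives (6). ∎

Fix $a>0$ and a Borel set $\Gamma_D\subset\Sigma$, possibly empty. For $m\le\infty$, let $V_m$ consist of the functions in $H^1(\Omega_m)$ whose trace vanishes $\mathcal H^{n-1}$-a.e. on $\Gamma_D$, and let
$$\mathfrak a_m(v,\varphi)=\int_{\Omega_m}\nabla v\cdot\nabla\varphi+a\int v\varphi\,d\mu_m.$$
By Theorem 2, the extension, Poincaré and trace constants are independent of $m$. The mean $\bar v$ of $v$ over $\Omega_m$ therefore satisfies
$$|\bar v|\le\|v\|_{L^2(\mu_m)}+\|v-\bar v\|_{L^2(\mu_m)}\le\|v\|_{L^2(\mu_m)}+C\|\nabla v\|_2.$$
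It follows that $\mathfrak a_m(v,v)\asymp\|v\|^2_{H^1(\Omega_m)}$ uniformly in $m$.

From now on $p\ge2$ and $p>n/2$. By Lemma 2, Theorem 1 applies to every $\mathfrak a_m$ with constants independent of $m$.

We extend functions on $\Omega_m$ by zero, and write $J_mv=(1_{\Omega_m}v,1_{\Omega_m}\nabla v)$. The Green operators $T_m$ become uniformly bounded, nonnegative, self-adjoint operators on $L^2(\mathbb R^n)$. We omit the index $\infty$. The error of the Poisson problem is
$$\eta_m=\sup_{\|g\|_p\le1}\|J_mT_mg-JTg\|_{L^2(\mathbb R^n)}.$$

**Proposition 2.** *We have $\eta_m\to0$. If $\Gamma_D$ is empty or is a closed Ahlfors $(n-1)$-regular set, such as a union of faces, then $\eta_m\le C\theta^m$ for some $\theta<1$.*

*Proof.* Every generator satisfies $\sum r_i^n<1$. Otherwise $\overline O$ and $\overline{O'}$ would both be invariant under it, contradicting the uniqueness of its attractor. So the volume of $L_m=\Omega\triangle\Omega_m\subset\mathcal O_m$ decays geometrically. By Sobolev's inequality, so does the norm $\kappa_m$ of the restriction $H^1(\mathbb R^n)\to L^2(L_m)$.

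Let $\|g\|_p\le1$ and $u=Tg$. Let $\tilde u$ be any extension of $u$ with $\|\tilde u\|_{H^1}\le C$. Put $e=T_mg-\tilde u|_{\Omega_m}\in V_m$, and let $\tilde e$ be its Jones extension. Then $\tilde e|_\Omega\in V$. Subtracting the two weak formulations gives
$$\mathfrak a_m(e,e)=\int(1_{\Omega_m}-1_\Omega)(g\tilde e-\nabla\tilde u\cdot\nabla\tilde e)-a\int\tilde u\tilde e\,d(\mu_m-\mu).$$
By (6),
$$\|J_mT_mg-JTg\|_2\le\|e\|_{H^1(\Omega_m)}+\|(\tilde u,\nabla\tilde u)\|_{L^2(L_m)}\le C\big(\kappa_m+\rho^{m/2}+\|\nabla\tilde u\|_{L^2(L_m)}\big).\tag{7}$$

Take for $\tilde u$ the Jones extension. Since $T:L^2\to V$ is compact, the last term tends to zero uniformly in $g$.

For regular $\Gamma_D$ we use the theorem of [13], which applies because $\Omega$ has an extension operator for all $W^{1,q}$. It states that $-\Delta+1$ is an isomorphism from $W^{1,q}_{\Gamma_D}(\Omega)$ onto the dual of $W^{1,q'}_{\Gamma_D}(\Omega)$ for $q$ near $2$. Since $u$ is bounded, (3) and Sobolev's inequality show that
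$$\varphi\mapsto\int_\Omega(g+u)\varphi-a\int u\varphi\,d\mu$$
has norm at most $C$ in that dual for such $q$. Hence $\|\tilde u\|_{W^{1,q}}\le C$ for some $q>2$. The last term in (7) is then at most $C|L_m|^{1/2-1/q}$. ∎

### 5.3. Strong convergence for the Westervelt equation

**Theorem 3.** *There are $r_0,C>0$ with the following property. Let $g\in L^p(\mathbb R^n)$, $f\in L^p(\mathbb R_+\times\mathbb R^n)$ and $u_{1,m}\in Z_p(\Omega_m)$, $m\le\infty$, all have norm at most $r_0$. Then (5) has a unique global solution $u_m\in X^p$ on $\Omega_m$ with data $(T_mg,u_{1,m},f)$. With*
$$\Theta_m=\eta_m+\|(1-\alpha T_mg)u_{1,m}-(1-\alpha Tg)u_1\|_2,$$
*we have*
$$\sup_{t\ge0}\|J_mu_m(t)-Ju(t)\|_2+\|u_m'-u'\|_{L^p(\mathbb R_+;L^2)}\le C\Theta_m,\tag{8}$$
$$\|J_mu_m-Ju\|_{W^{1,p}(\mathbb R_+;L^2)}\le C\Theta_m^{1/2}.\tag{9}$$

*Proof.* Theorem 1 gives the solutions, with $\|u_m\|_{X^p}\le Cr_0$. We compare them through the Green operators, as is done for parabolic Galerkin methods in [7]. Put
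$$e=u_m-u,\qquad \omega=\tfrac\alpha2(u_m+u),\qquad v=\beta(u_m)-\beta(u)=e-\omega e,\qquad h=f-\beta(u)''.$$
Equation (5) says that $\nu u_m'+c^2u_m=T_m(h-v'')$ and $\nu u'+c^2u=Th$. Therefore
$$T_mv''+\nu v'+c^2v=R:=(T_m-T)h-(\nu\partial_t+c^2)(\omega e).\tag{10}$$

We claim that
$$\|v\|_{W^{1,p}(L^2)}\le C\big(\|R\|_{L^p(L^2)}+\|v(0)\|_2+\|v'(0)\|_2\big).\tag{11}$$
Subtracting $e^{-t}\big(v(0)+t(v(0)+v'(0))\big)$ reduces this to zero initial values. We then extend $v$ by zero to $t<0$. For $0\le s\le\sup_m\|T_m\|$, the symbol $P(\tau)=c^2+i\nu\tau-s\tau^2$ satisfies
$$|P(\tau)|\ge(1+|\tau|+s\tau^2)/C,\qquad|\tau P'(\tau)|\le C|P(\tau)|.$$
The spectral theorem and Mikhlin's multiplier theorem for Hilbert space valued functions give (11).

Now $\|(T_m-T)h\|_{L^p(L^2)}\le C\eta_m$ and $\|v(0)\|_2+\|v'(0)\|_2\le C\Theta_m$. Since $\|\omega\|_{W^{1,p}(L^\infty)}\le Cr_0$, we also have
$$\|\omega e\|_{W^{1,p}(L^2)}\le Cr_0\|e\|_{W^{1,p}(L^2)}.$$
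For small $r_0$ this term is absorbed. Using (10) once more, we obtain
$$\|e\|_{W^{1,p}(L^2)}+\|v\|_{W^{1,p}(L^2)}+\|T_mv''\|_{L^p(L^2)}\le C\Theta_m.\tag{12}$$

It remains to estimate the gradients. Coercivity gives $\|J_mT_m\varphi\|_2^2\le C(T_m\varphi,\varphi)$. The function $y=(T_mv',v')$ has derivative $2(T_mv'',v')$. By (12), its norm in $W^{1,p/2}(\mathbb R_+)$ is at most $C\Theta_m^2$. Hence
$$\sup_t\|J_mT_mv'\|_2\le C\Theta_m.$$
The difference $W=J_mu_m-Ju$ satisfies
$$\nu W'+c^2W=(J_mT_m-JT)h-J_mT_mv''.\tag{13}$$
So $Z=\nu W+J_mT_mv'$ solves
$$Z'+\gamma Z=(J_mT_m-JT)h+\gamma J_mT_mv'.$$
The right side is $O(\Theta_m)$ in $L^p(L^2)$, and $\|Z(0)\|_2\le C\Theta_m$. Thus $Z$ and $W$ are $O(\Theta_m)$ in $L^\infty(L^2)\cap L^p(L^2)$. This proves (8).

Finally, $\|J_mT_mv''\|_2^2\le C\|T_mv''\|_2\|v''\|_2$, and $v''$ is bounded in $L^p(L^2)$. As $\Theta_m$ is bounded, (12) and (13) give (9). ∎

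**Remark.** In [11] one has $p=2$, and the extensions of $u_{1,m}$ converge weakly to $u_1$ in $H^1(\Omega)$. Rellich's theorem and $\kappa_m\to0$ then give $u_{1,m}\to u_1$ in $L^2(\mathbb R^n)$. Since $T_mg\to Tg$ boundedly and in measure, $\Theta_m\to0$. So the convergence is strong for the data considered there.

If $u_{1,m}=T_mg_1$ with $\|g_1\|_p$ small, then $\Theta_m\le C\eta_m$. The order $\eta_m$ in (8) cannot be improved uniformly in the data, as one sees at $t=0$.

### 5.4. The exact order in the plane

Let $b>0$ be such that
$$\int_0^{2\pi}\frac{d\phi}{|k'(re^{i\phi})|}\le C(1-r)^{-b}\qquad(0<r<1)\tag{14}$$
uniformly for all univalent $k$ in the unit disc $\mathbb D$ with $k'(0)=1$. Hedenmalm and Shimorin [14] proved this with $b=0.41$. The preprint [25] gives it with some $b<1/4$.

**Theorem 4.** *Let $n=2$. Suppose there is one generator, made of $N$ maps of ratio $\rho$, and that $\Gamma_D$ is empty or at positive distance from $K$. Let $d=\log N/\log(1/\rho)$, and assume $d>2-1/(1+b)$. Then, as $m\to\infty$,*
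$$\eta_m\asymp|\Omega\triangle\Omega_m|^{1/2}\asymp\rho^{m(2-d)/2}.$$
*In Theorem 3 with $u_{1,m}=T_mg_1$, the error $\|J_mu_m(t)-Ju(t)\|_2$ has this exact order at every time at which the trace of $u(t)$ on $K$ is nonzero.*

By [14] the theorem covers $d\ge1.3$, and so the Minkowski curve ($N=8$, $\rho=1/4$). By [25] it covers $d\ge6/5$, and so the von Koch curve ($N=4$, $\rho=1/3$).

*Proof.* Put $s=2-d$, so that $s(1+b)<1$, and let $\delta=\operatorname{dist}(\cdot,\partial\Omega)$. By Theorem 2, $\Omega$ is uniform and simply connected, hence a quasidisc [12].

*Step 1: the layer.* The parity argument of Lemma 4 gives $L_m=\bigcup_{|w|=m}\psi_w(L_0)$ up to null sets. Since $d>1$, we have $|L_0|>0$, and $|L_m|=\rho^{ms}|L_0|$.

Normalized area on $L_m$ is the law of $Y_m$ when $\xi$ is uniform in $L_0$. It gives a disc of radius $r<\rho^m$ mass at most $CN^{-m}(r/\rho^m)^2\le Cr$. So the proof of Lemma 6 applies to it, and
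$$\frac1{|L_m|}\int_{L_m}v^2=\int v^2d\mu+O\big(\rho^{m/2}\|v\|_{H^1}^2\big).\tag{15}$$
In particular $\kappa_m\le C\rho^{ms/2}$.

*Step 2: the orthogonal projection $\Pi$ of $L^2(\Omega;\mathbb R^2)$ onto gradients is bounded in the norm of $L^2(\delta^sdx)$.* Let $\Phi:\mathbb D\to\Omega$ be conformal. Pulling back one-forms commutes with $\Pi$. By Koebe's theorem the weight becomes comparable to $D^s$, where $D(z)=(1-|z|^2)|\Phi'(z)|$. This weight is comparable to a constant on each Whitney square.

The Neumann function of the disc is $-\frac1{2\pi}(\log|z-\zeta|+\log|1-z\bar\zeta|)$. So between non-adjacent Whitney squares, the kernel of $\Pi$ is bounded by $C|1-z\bar\zeta|^{-2}$. Adjacent squares are handled by the unweighted bound. By the Békollé–Bonami theorem [5], the operator with kernel $|1-z\bar\zeta|^{-2}$ is bounded on $L^2(D^s)$ if the products of the averages of $D^s$ and $D^{-s}$ over Carleson boxes are bounded.

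Let $Q$ be the box with top point $z_0$. Since $\Omega$ is a John domain, $\operatorname{diam}\Phi(Q)\le CD(z_0)$ [26, Section 5.2]. Hence $D\le CD(z_0)$ on $Q$. For the other average we use, as in [14], the Koebe transform $k$ of $\Phi$ at $z_0$. A Möbius change of variable, Hölder's inequality and (14) give
$$\frac{D(z_0)^s}{|Q|}\int_QD^{-s}\le C\int_{\mathbb D}\big((1-|\zeta|^2)|k'(\zeta)|\big)^{-s}\le C\int_0^1(1-r)^{-s(1+b)}dr<\infty.$$

*Step 3: a weighted gradient bound.* Let $\|g\|_p\le1$ and $u=Tg$. Take a smooth $\chi$ equal to $1$ near $K$ and to $0$ near $\overline{\Gamma_D}$. For $\varphi\in H^1(\Omega)$,
$$\int_\Omega\nabla(\chi u)\cdot\nabla\varphi=\int_\Omega(\chi g-\nabla u\cdot\nabla\chi)\varphi+\int_\Omega u\nabla\chi\cdot\nabla\varphi-a\int u\varphi\,d\mu.\tag{16}$$
We show that the right side is at most $C\|\delta^{s/2}\nabla\varphi\|_2$. We may assume that $\varphi$ is smooth on $\overline\Omega$ and has mean zero on a fixed Whitney square.

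For the first term, use the inequality $\|\varphi\|_2\le C\|\delta\nabla\varphi\|_2$, valid on John domains [16]. For the second, $u$ is bounded, and $\delta^{-s}$ is integrable on $\operatorname{supp}\nabla\chi$, where the boundary is polygonal.

For the third, let $Q$ run over the Whitney squares of $\Omega$, with sides $\ell_Q$ and slight enlargements $Q^*$. Summing differences of means along a John curve gives, for a fixed $M$ and all $x\in K$,
$$|\varphi(x)|\le C\sum_{Q:\,x\in MQ}\|\nabla\varphi\|_{L^2(Q^*)}.$$
Therefore
$$\int|\varphi|\,d\mu\le C\Big(\sum_Q\mu(MQ)^2\ell_Q^{-s}\Big)^{1/2}\|\delta^{s/2}\nabla\varphi\|_2.$$
By Lemma 6, the squares of side $2^{-j}$ contribute at most $C2^{-j(1-s)}$ to the sum, so it converges.

Now take $\nabla\varphi=\Pi F$ in (16), with $F\in L^2$ compactly supported in $\Omega$. Step 2 gives $|\int\nabla(\chi u)\cdot F|\le C\|\delta^{s/2}F\|_2$. By duality,
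$$\int_\Omega|\nabla(\chi u)|^2\delta^{-s}\le C.$$

*Step 4: conclusion.* Extend $u$ by Ahlfors' reflection, which is bi-Lipschitz near a quasicircle [12], followed by a cut-off. The set $L_m$ lies within $C\rho^m$ of $K$, so Step 3 gives $\|\nabla\tilde u\|^2_{L^2(L_m)}\le C\rho^{ms}$. By (7), $\eta_m\le C\rho^{ms/2}$. Then (8) gives the upper bound for the Westervelt solutions.

For the lower bound, fix $t$ and let $\tilde u$ extend $u(t)$. By (8), $u_m(t)-\tilde u$ tends to zero in $H^1(\Omega_m)$. Applying (15) to its Jones extension and to $\tilde u$ gives
$$\|u_m(t)-u(t)\|_{L^2(L_m)}=\big(\|u(t)\|_{L^2(\mu)}+o(1)\big)|L_m|^{1/2}.$$
Since $D_p$ is dense in $V$, some $Tg$ has nonzero trace on $K$. Taking $t=0$ gives the lower bound for $\eta_m$. ∎

We do not determine the exact order of $\eta_m$ for $n\ge3$, or for plane curves outside Theorem 4.

## Appendix A. Loss of the Robin condition under the ordinary open set condition

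Self-similar arcs need not be quasi-arcs [4, 27], and Robin forms on rough domains need not be closable [3]. The following example combines the two effects.

Let $\Omega_0=(0,1)^2\subset\mathbb C$ and $K_0=[0,1]$, and let $\Gamma_D$ be the top side. Let $g\ge0$ be a nonzero smooth function with compact support in $R=(0,1)\times(\frac12,1)$.

**Theorem 5.** *There is a generator with the following properties.*

1. *All $K_m$ and $K$ are Jordan arcs, and Assumption B holds with $O=O'$, except for the condition on $\partial O\cap\partial O'$.*
2. *For every $a>0$, $T_mg$ converges weakly in $H^1(\Omega)$ to the solution $u$ of the Poisson problem with the Neumann condition on $K$. This solution is bounded below by a positive constant near $K$.*

The stationary function $T_mg$ solves (5) on any bounded time interval with data $(T_mg,0,c^2g)$. So the approximation theorem fails for arbitrarily small data.

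*Proof.* *Step 1: a family of generators.* Let $\kappa=\tan(\pi/8)$, so that $\kappa^2=1-2\kappa$. Put $\xi=(1+i\kappa)/2$ and $q=1-\kappa$. Let $\mathcal T$ be the closed triangle with vertices $0,1,\xi$, and let $O$ be the open rhombus with vertices $0,\xi,1,\bar\xi$. For $0<s<1/2$, let $\psi_1,\dots,\psi_6$ be the direct similitudes that map $(0,1)$ to consecutive pairs of the points
$$0,\quad\kappa,\quad\xi,\quad q,\quad q+s(\xi-\kappa),\quad q+s\kappa^2,\quad1.$$
Thus $K_1$ is a graph with two adjacent teeth, whose sides make the angle $\pi/8$ with the vertical.

Each $\psi_i(O)$ lies in the vertical strip over its own segment, so these rhombi are disjoint. Those on the large tooth have vertical sides of length $h=\kappa(1+\kappa^2)/4$, and those on the small tooth have vertical sides of length $sh$. We have $h<\kappa^2$ and $sh<s\kappa/2<\kappa^2(1-s\kappa)$. Checking vertices, it follows that $\psi_i(O)\subset O$ and $\psi_i(\mathcal T)\subset\mathcal T$, and that the four middle triangles meet the slanted sides of $\mathcal T$ at most at $\xi$. Also $\sum r_i^2<1$.

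Hence $K$ meets the slanted sides exactly at $0$, $1$ and the points $\psi_1^l(\xi)$, $\psi_6^k(\xi)$ with $k,l\ge0$. The triangles $\psi_i(\mathcal T)$ meet only at common vertices of $K_1$, except that $\psi_3(\mathcal T)$ and $\psi_4(\mathcal T)$ share a vertical segment above $q$. The sets $\psi_3(K)$ and $\psi_4(K)$ meet the open vertical ray from $q$ at the points
$$z_k=q+ih(\kappa-s\kappa^2)^k\qquad\text{and}\qquad z_l'=q+ihs\kappa^l,$$
respectively.

Call $s$ *resonant* if $z_k=z_l'$ for some $k,l$. By monotonicity, each pair $(k,l)$ gives at most one resonant value. The resonant values are dense: on any compact interval of parameters, the range of $k\log(\kappa-s\kappa^2)-\log s$ contains a positive integer multiple of $\log\kappa$ once $k$ is large.

For nonresonant $s$, the pieces $\psi_i(K)$ meet only at the common endpoints of consecutive pieces, and the same holds at every finite level. So $K$ and all $K_m$ are Jordan arcs. Each step removes teeth from the domain. Thus the $\Omega_m$ decrease, they contain the Jordan domain $\Omega$, and $|\Omega_m\setminus\Omega|\to0$.

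*Step 2: cut-off functions.* We find a nonresonant $s$ and functions $0\le\varphi_m\le1$ with
$$\|\varphi_m\|_{H^1(\Omega_m)}+\|1-\varphi_m\|_{L^2(\mu_m)}\to0.\tag{17}$$

Fix a resonant $s_0$, with indices $k,l$, and let $s$ be nonresonant and close to $s_0$. The open segment $I$ between $z_k$ and $z_l'$ lies in the interior of $\mathcal T$ and meets no tooth of any generation. Its length $\ell$ tends to zero as $s\to s_0$. The subarc of $K$ from $z_k$ to $z_l'$ contains $\psi_w(K)$, where $w$ is the letter $3$ followed by $k+1$ letters $6$. Both $p_w$ and $\operatorname{dist}(z_k,\psi_w(\mathcal T))$ stay bounded below as $s\to s_0$.

Let $\zeta$ be the logarithmic cut-off equal to $0$ on $B(z_k,2\ell)$ and to $1$ outside $B(z_k,\sqrt\ell)$. Then $\int|\nabla\zeta|^2\le C/|\log\ell|$.

For any word $v$ and all large $m$, the segment $\psi_v(I)$ is a crosscut of $\Omega_m$. It cuts off a chamber contained in $\psi_v(\mathcal T)$. Let $\chi_v$ equal $\zeta\circ\psi_v^{-1}$ in this chamber and $0$ elsewhere. Then $\chi_v\in H^1(\Omega_m)$, and by scale invariance its Dirichlet integral is at most $C/|\log\ell|$. Its trace is $1$ on the part of $K_m$ descending from $vw$.

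Let $\varphi_m$ be the maximum of the $\chi_v$ over all words of lengths $j|w|$ with $J\le j<2J$. Since disjoint blocks of letters are independent,
$$\|\varphi_m\|_2^2\le\Big(\sum r_i^2\Big)^J,\qquad\mu_m(\varphi_m\ne1)\le(1-p_w)^J,\qquad\|\nabla\varphi_m\|_2^2\le\frac{C\,6^{2J|w|}}{|\log\ell|}.$$
Given $\epsilon>0$, choose first $J$ and then a small neighbourhood of $s_0$. For all nonresonant $s$ in it, the quantity in (17) is less than $\epsilon$ for all large $m$.

The union of these neighbourhoods over all resonant $s_0$ is open and dense. By Baire's theorem, some nonresonant $s$ lies in this union for each $\epsilon=1,\frac12,\frac13,\dots$. A diagonal choice gives (17).

*Step 3: the limit.* Let $u_m=T_mg$. The Poincaré inequality in $R$ bounds $\mathfrak a_m(u_m,u_m)$. The proof of Lemma 2, with level sets taken in $R$, gives $0\le u_m\le C$ in $R$. Testing with $(u_m-C)^+$ extends this bound to $\Omega_m$. So a subsequence converges weakly in $H^1(\Omega)$ to some $u$.

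Test the equation for $u_m$ with $(1-\varphi_m)\phi$, where $\phi$ is smooth on $\mathbb R^2$ and vanishes near $\Gamma_D$. By (17) the Robin term tends to zero, and we get
$$\int_\Omega\nabla u\cdot\nabla\phi=\int_\Omega g\phi.$$
Smooth functions on $\mathbb R^2$ are dense in $H^1$ of a Jordan domain [21]. Thus $u$ is the unique solution with the Dirichlet condition on $\Gamma_D$ and the Neumann condition elsewhere, and the whole sequence converges.

By the strong maximum principle and reflection in the vertical sides, $u\ge u_*>0$ on the segment $\{x_2=\frac12\}$ for some constant $u_*$. Testing with $(u_*-u)^+1_{\{x_2<1/2\}}$ gives $u\ge u_*$ below this segment. ∎
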